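# Logarithmic Corrections and Anomalous Exponents in the Conserved-Mass Aggregation Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masses that diffuse, coalesce and chip off single units condense above a critical density. In mean field theory the critical mass distribution decays as $m^{-5/2}$, and this law has been believed to hold in every dimension. We construct the renormalization group of the transition and find that it does not. The upper critical dimension is two. There the distribution decays as $m^{-5/2}(\ln m)^{1/2}$, and the masses have a negative $1/r^2$ correlation. In $d=2-\epsilon$ the exponent is $5/2-3\epsilon/8+2.0\,\epsilon^2$ to two loops. It also falls below $5/2$ on a chain with suitably long jumps.

&nbsp;

At an equilibrium critical point, mean field exponents hold above an upper critical dimension and fail below it, and the Landau free energy tells us where the change occurs. Transitions between nonequilibrium steady states have no such guide. A conservation law can add to the difficulty, since it may make some mean field predictions exact and so lend credit to others that are not. Simple models in which the two kinds can be told apart are therefore valuable.

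One such model is the conserved-mass aggregation model (CMAM) of Majumdar, Krishnamurthy and Barma [1], whose rate equations are related to those of Ref. [2]. Below a critical density $\rho_c$ its mass distribution $P(m)$ has an exponential tail. At $\rho_c$ it decays as $m^{-\tau}$, and any further mass joins an infinite aggregate. Reference [1] found $\tau=5/2$ in mean field theory and $\tau=2.33\pm0.02$ in one-dimensional simulations. Rajesh and Majumdar [3] then showed that the mean field phase boundary is exact in all dimensions. From simulations in $d=1$ and $2$ they argued that $\tau=5/2$, and perhaps all of $P(m)$, is also independent of $d$. Explaining this "super-universality" was posed as an open problem in Ref. [4]. In this Letter we derive the large-scale theory of the transition and show that super-universality fails.

Each site $x$ of a $d$-dimensional cubic lattice carries an integer mass $m_x\ge0$, with mean $\rho$. A jump from $x$ ends at $y$ with probability $J_{x-y}$, where $J$ has the symmetry of the lattice. There are two moves:

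1. Chipping: at rate $w$, one unit leaves an occupied site and jumps.
2. Diffusion and aggregation: at rate $1$, the whole mass of a site jumps and is added to the mass where it lands.

The cluster diffusion constant is $D=\sum_rJ_r|r|^2/2d$. Reference [1] has nearest-neighbour jumps. Let $s_x$ be $1$ if $x$ is occupied and $0$ otherwise. We use two exact results of Ref. [3], whose derivation needs only the symmetry of $J$. For $\rho\le\rho_c=\sqrt{1+w}-1$,

$$\langle s\rangle=\frac{\rho(w-\rho)}{w(1+\rho)},\qquad \mathrm{Cov}(m_0,\,m_r+ws_r)=0\quad(r\ne0).\tag{1}$$

We write $\Delta=\rho_c-\rho$, and $s_c$ for the value of $\langle s\rangle$ at $\rho_c$.

Our results are the following. (i) The upper critical dimension is $2$. In $d=2$, for small $\Delta\geq0$ and large $m$ up to the order of $m^*$,

$$P(m)\simeq\sqrt{\frac{C\ln m}{4\pi}}\;m^{-5/2}\Big(\frac32+\frac m{m^*}\Big)e^{-m/m^*},\qquad m^*\simeq\frac{2C}{\Delta^2}\ln\frac1\Delta .\tag{2}$$

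The critical distribution, which also describes the finite clusters in the aggregate phase, thus decays as $m^{-5/2}(\ln m)^{1/2}$. The same constant $C$ governs the second moment near $\rho_c$ and the mass correlation at $\rho_c$:

$$\langle m^2\rangle\simeq\frac{2C}{\Delta}\ln\frac1\Delta,\qquad \mathrm{Cov}(m_0,m_r)\simeq-\frac{2C}{\pi(1+\rho_c)\,r^2}.\tag{3}$$

For a wide kernel, $D\gg1$, we find $C\simeq3\rho_c^2(1+\rho_c)/8\pi D$.

(ii) In $d=2-\epsilon$,

$$\tau=\frac52-\frac38\,\epsilon+\frac38\Big(\eta_2-\frac14\Big)\epsilon^2+O(\epsilon^3),\tag{4}$$

where $\eta_2\approx5.5$ is given by explicit integrals.

(iii) On a chain with $J_r\sim|r|^{-2-\epsilon}$, the exponent is $\tau=5/2-3\epsilon/4+O(\epsilon^2)$.

These results come from a perturbative renormalization group and are not mathematical theorems. As usual, we drop terms that are irrelevant by power counting. In $d=2$ the expansion parameter flows to zero, so that Eqs. (2) and (3) are the exact asymptotic forms within this framework. We do not determine $\tau$ for the nearest-neighbour chain.

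We start from an exact equation for one bond. Put $z=1-\lambda$, $f_x=z^{m_x}$ and $h_x=s_xz^{m_x-1}$, and let a prime denote the same quantities with $\mu$ in place of $\lambda$. The four moves between $x$ and $y$ change $f_xf'_y$ at a mean rate $J_{x-y}$ times

$$L_{xy}(f_xf'_y)=f_xf_y+f'_xf'_y-2f_xf'_y+w(\lambda-\mu)(h_xf'_y-f_xh'_y).\tag{5}$$

Setting $\mu=0$ gives the effect of the bond on $f_x$. Equation (5) therefore generates the equations for all correlation functions of distinct sites. To expand them about the critical point, define

$$\psi_x(\lambda)=f_x-1+\rho_c\lambda,\qquad \sigma_x=w(1+\rho_c)(s_x-s_c).\tag{6}$$

Up to a linear function, $\bar\psi=\langle\psi\rangle$ is the generating function of $P(m)$. Equation (1) gives $\langle\sigma\rangle\simeq-\Delta^2$.

In mean field scaling $\sigma\sim\Delta^2\sim\lambda$, while $\psi$ and the relaxation rate $\nabla^2$ are of order $\lambda^{3/2}$. We call the resulting power of $\lambda$ the degree of a term. Through degree $2$,

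$$h=s_c+(s-s_c)(1+\lambda)-(\rho_c-s_c)(\lambda+\lambda^2)+\psi .$$

Insert this and $f=1-\rho_c\lambda+\psi$ in Eq. (5), and first ignore the variation of the fields from $x$ to $y$. The terms of degree $2$ and $5/2$ cancel, because $w=\rho_c(\rho_c+2)$ and $ws_c=\rho_c^2$. At degree $3$ there remains

$$(\psi-\psi')^2+(\lambda-\mu)^2\sigma-c_0(\lambda-\mu)^2(\lambda+\mu),\qquad c_0=\rho_c^2(1+\rho_c).\tag{7}$$

The variation of the fields adds $(\psi_y-\psi_x)+(\psi'_x-\psi'_y)+w(\lambda-\mu)(s_x-s_y)$, a sum of one-body terms. Summed over $y$, these give $D\nabla^2\psi$ and a term $\lambda\nabla^2s$ of degree $7/2$, which we drop.

Now consider a product $\Pi=\prod_{i=1}^n\psi_i$, with $\psi_i=\psi_{x_i}(\lambda_i)$ at distinct sites. Subscripts on $\Pi$ will denote omitted factors. A bond from $x_i$ to an unobserved site contributes Eq. (7) at $\mu=0$. A bond joining two observed sites contributes $L_{xy}(\psi_x\psi'_y)$. At this order that is Eq. (7) minus its values at $\mu=0$ and at $\lambda=0$, namely

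$$-2(\psi\psi'+\lambda\mu\sigma)+c_0\lambda\mu(\lambda+\mu).$$

The last term can be traded for a three-point source by the replacement

$$\langle\sigma(x)\Pi\rangle\to\langle\sigma(x)\Pi\rangle-c_0\sum_j\lambda_j\,\delta(x-x_j)\langle\Pi_j\rangle ,$$

which changes nothing at separated points. Dividing by $D$, we obtain the steady state hierarchy

$$\begin{aligned}0={}&\sum_i\big\langle\big[\nabla^2\psi_i+\kappa(\psi_i^2+\lambda_i^2\sigma_i)-F\lambda_i^3\big]\Pi_i\big\rangle-2\kappa\sum_{i<j}\delta_{ij}\big\langle(\psi_i\psi_j+\lambda_i\lambda_j\sigma_i)\Pi_{ij}\big\rangle\\&+6F\sum_{i<j<l}\delta_{ij}\delta_{il}\,\lambda_i\lambda_j\lambda_l\,\langle\Pi_{ijl}\rangle .\end{aligned}\tag{8}$$

Here $\delta_{ij}=\delta(x_i-x_j)$, and $\psi_i^2$ is a product over two sites one jump apart. The bare couplings are $\kappa=1/D$ and $F=c_0/D$.

Let $G(\lambda,\mu;k)$ be the Fourier transform of the connected two-point function of $\psi$. The $n=1$ equation is

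$$\kappa\Big[\bar\psi^2-\Delta^2\lambda^2+\int\!\frac{d^dk}{(2\pi)^d}\,G(\lambda,\lambda;k)\Big]=F\lambda^3 .\tag{9}$$

Neglecting $G$ gives the scaling limit of the mean field solution,

$$\bar\psi=\lambda\sqrt{\Delta^2+c\lambda},\qquad c=F/\kappa .\tag{10}$$

Hence $\langle m^2\rangle=c/\Delta$ and $m^*=c/\Delta^2$, and Laplace inversion gives Eq. (2) with $c$ in place of $C\ln m$. The contact terms in Eq. (8) scale as $\kappa k^d$ and the diffusion terms as $k^2$. The expansion parameter at length $\ell$ is therefore $\kappa\ell^{2-d}$, which is marginal in $d=2$.

Eliminating short wavelengths preserves the form of Eq. (8). Terms $\lambda^2$ and $\lambda\psi$ would move $s_c$ and $\rho_c$, which are known exactly. Equation (1) also fixes the ratio of $\psi^2$ to $\lambda^2\sigma$. The diffusion constant is exact, since clusters always hop at rate $1$. The density $m_x$ cannot appear as a separate factor, since the effect of a large cluster on small ones does not grow with its mass. The remaining terms of degree $3$ are the one-, two- and three-point sources $-F\lambda^3$, $F_2\lambda\mu(\lambda+\mu)$ and $F_3\lambda\mu\nu$. Conservation of $\prod_xz^{m_x}$ requires $F_2+F_3/6=F$, and the above shift of $\sigma$ sets $F_2=0$. Only $\kappa$ and $F$ can flow.

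We compute the flow at $\Delta=0$. Choose the unit of mass so that $\kappa F=1$, and put $u=\kappa\bar\psi(\lambda)=\lambda^{3/2}$ and $v=\mu^{3/2}$. The equations to be solved have the form

$$2(E-u-v)X=\lambda^2\mu^2\big[\hat q(u,v)+A_1(u)+A_2(v)\big].\tag{11}$$

Here $\hat q$ is the double Laplace transform of a known source $q(t_1,t_2)$, and $A_{1,2}$ are unknown correlations involving $\sigma$. They are fixed by cancelling the pole, as in the kernel method [5]. Being a generating function, $X$ must be analytic for $\mathrm{Re}\,u,\mathrm{Re}\,v>0$. It must also grow more slowly than $\lambda^2$ or $\mu^2$ at large argument. Otherwise clusters of microscopic size would carry a share of the diverging variance.

The function

$$\phi(t_1,t_2)=\int_0^\infty\!dt\,e^{-Et}\,q(t_1+t,t_2+t)$$

obeys $(E-\partial_1-\partial_2)\phi=q$. Transforming this equation gives the solution

$$X=\tfrac12\lambda^2\mu^2\,\hat\phi(u,v),\qquad A_2(v)=-\int_0^\infty\!dt_2\,e^{-vt_2}\phi(0,t_2).\tag{12}$$

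This $X$ is unique. For the difference of two solutions, $A_1(u)=-A_2(E-u)$ in the strip $0<\mathrm{Re}\,u<E$. Then $A_1$ is entire and grows less than linearly, so it is constant and $X=0$.

Our sources are built from $p_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, for which

$$\int_0^\infty\!dt_1\,e^{-ut_1}p_\alpha(t_1+t)=u^{-\alpha}Y_\alpha(ut),\qquad Y_\alpha(x)=\frac{e^x\,\Gamma(\alpha,x)}{\Gamma(\alpha)} .$$

For $0<\alpha<1$, $Y_\alpha$ decreases from $1$ to $0$.

We first treat one loop. Let $\Sigma(\mu,k)$ be the Fourier transform of $\langle\sigma\psi(\mu)\rangle$. At lowest order the $n=2$ equation is

$$2(k^2-u-v)G=-2\kappa\bar\psi(\lambda)\bar\psi(\mu)+\kappa\lambda^2\Sigma(\mu,k)+\kappa\mu^2\Sigma(\lambda,k).$$

This is Eq. (11) with $E=k^2$, $q=-2Fp_{1/3}(t_1)p_{1/3}(t_2)$ and $A_1=A_2$. Therefore, in any dimension,

$$\begin{aligned}G&=-\kappa\bar\psi(\lambda)\bar\psi(\mu)\int_0^\infty\!dt\,e^{-k^2t}\,Y_{1/3}(ut)\,Y_{1/3}(vt),\\ \kappa\Sigma&=2F\mu^2v^{-1/3}\int_0^\infty\!dt\,e^{-k^2t}\,p_{1/3}(t)\,Y_{1/3}(vt).\end{aligned}\tag{13}$$

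For $k^2\gg u,v$ we have $G\simeq-\kappa\bar\psi(\lambda)\bar\psi(\mu)/k^2$. In $d=2$ this makes the integral in Eq. (9) diverge logarithmically, and it renormalizes $\kappa$. There is no accompanying term $\lambda^2\mu/k^2$, so $F$ is not renormalized at this order.

This is where super-universality is lost. Before the shift of $\sigma$, the mean field pair source $-2\bar\psi\bar\psi'+c_0\lambda\mu(\lambda+\mu)$ vanishes at $\lambda=\mu$, which might suggest that $P(m)$ receives no correction. But its polynomial part is absorbed by $\sigma$, and only the first part propagates.

The flow of $\kappa$ is known to all orders. The part of $G$ that is singular in both $\lambda$ and $\mu$ describes two large clusters. At short distances these are two random walkers that merge on meeting, whatever the chipping does. The usual ladder sum [6] applies:

$$\frac1{\kappa(\ell)}=\frac1\kappa+\int_{k>1/\ell}\frac{d^dk}{(2\pi)^d\,k^2}.$$

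Put $g=K_d\,\kappa(\ell)\ell^\epsilon$, where $\epsilon=2-d$ and $K_d$ is the area of the unit sphere divided by $(2\pi)^d$. Then

$$\frac{dg}{d\ln\ell}=\epsilon g-g^2 .\tag{14}$$

We next find the flow of $F$, which begins at two loops. It needs a term $\lambda^2\mu$ in $G$, that is, a correlation between clusters and the density $m-\rho_c=-\partial_\nu\psi(\nu)|_{\nu=0}$. Let $N_1(\lambda)$, $N_2(\lambda,\mu)$ and $\Sigma_1$ be the coefficients of $\nu$ in the connected parts of $\langle\psi(\lambda)\psi(\nu)\rangle$, $\langle\psi(\lambda)\psi(\mu)\psi(\nu)\rangle$ and $\langle\sigma\psi(\nu)\rangle$. The factor $\psi(\nu)$ carries wavevector $k$, and the other two factors in $N_2$ carry $k_1$ and $k_2$.

Neither $\bar\psi$ nor the functions (13) have a term linear in their argument. At lowest order the $n=3$ equation for $N_2$ thus has only the sources

$$\lambda^2\mu^2\hat q=6F\lambda\mu-2\kappa\lambda\,\Sigma(\mu,k_2)-2\kappa\mu\,\Sigma(\lambda,k_1),\tag{15}$$

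and is of the form (11) with $2E=k^2+k_1^2+k_2^2$. The first source corresponds to $q=6Fp_{2/3}(t_1)p_{2/3}(t_2)$. The second corresponds to

$$q=-4F\,p_{2/3}(t_1)\int_0^\infty\!dt'\,e^{-k_2^2t'}p_{1/3}(t')\,p_{1/3}(t_2+t'),$$

and the third follows by symmetry.

We need $N_2(\lambda,\lambda)$ with its first two points coincident, and call this $\lambda^2H(u,k)$. In $d=2$, with $k_1=-k-k_2$ and $T=t+t'$,

$$\int\!\frac{d^2k_2}{(2\pi)^2}\,e^{-Et-k_2^2t'}=\frac{e^{-k^2t(1-t/4T)}}{4\pi T}.$$

Equation (12) then gives

$$\begin{aligned}H=\frac F{4\pi}\Big[&3\int\frac{dt}t\,e^{-3k^2t/4}\,Y_{2/3}(ut)^2\\&-4u^{1/3}\!\int_0^\infty\!\frac{dT}T\int_0^T\!dt\,e^{-k^2t(1-t/4T)}\,p_{1/3}(T-t)\,Y_{2/3}(ut)\,Y_{1/3}(uT)\Big].\end{aligned}\tag{16}$$

The first integral is cut off at $t$ of the order of the squared jump length. Its divergent part does not depend on $u$.

The $n=2$ equation now reads $2(k^2-u)N_1=\kappa\lambda^2[H(u,k)+\Sigma_1]$. Analyticity at $u=k^2$ requires $\Sigma_1=-H(k^2,k)$. For $u\ll k^2$, therefore,

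$$N_1\simeq\frac{\kappa\lambda^2}{2k^2}\big[H(0,k)-H(k^2,k)\big]=\frac{\kappa F\lambda^2}{8\pi k^2}\,(3I_1+4I_2),\tag{17}$$

where

$$\begin{aligned}I_1&=\int_0^\infty\frac{dt}t\,e^{-3t/4}\big[1-Y_{2/3}(t)^2\big],\\ I_2&=\int_0^\infty\!\frac{dT}T\int_0^T\!dt\,e^{-t(1-t/4T)}\,p_{1/3}(T-t)\,Y_{2/3}(t)\,Y_{1/3}(T).\end{aligned}\tag{18}$$

Both integrals are finite and positive. A quadrature by hand gives $I_1\approx1.48$ and $I_2\approx1.65$.

At large $k$, $G$ contains $\mu N_1(\lambda)+\lambda N_1(\mu)$. By Eq. (9), a shell of wavevectors lowers $F$ by $2\kappa$ times the integral of $N_1/\lambda^2$ over the shell. With $g=\kappa/2\pi$ this gives

$$\frac{d\ln F}{d\ln\ell}=-\eta_2\,g^2+O(g^3),\qquad \eta_2=\frac{3I_1+4I_2}2\approx5.5 .\tag{19}$$

The pole cancellation can be checked against a sum rule that we have not used. For $\Delta>0$, a local average should obey $\sum_x\mathrm{Cov}(m_x,O)=\chi\,\partial_\rho\langle O\rangle$, where $\chi=c/\Delta$ is the variance of the mass per unit volume. Take $O=\psi$. Its own site contributes $\Delta-\partial_\lambda\bar\psi$ to the sum, and the other sites contribute $-N_1$ at $k=0$. With Eq. (10) the sum rule demands

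$$N_1|_{k=0}=\Delta-\frac{\Delta^2\lambda+c\lambda^2/2}{\bar\psi}.$$

A product measure violates this. Equation (8), at lowest order, gives

$$2(k^2-\kappa\bar\psi)N_1=\kappa\big[\lambda^2\Sigma_1-2\Delta(\bar\psi-\Delta\lambda)\big].$$

Cancelling the pole as $k\to0$ sets $\Sigma_1=c$, and we recover exactly the required $N_1$.

We can now read off the critical behaviour. The flow is followed up to the length at which $\kappa(\ell)\bar\psi\sim\ell^{-2}$, with $\lambda\sim1/m$ and $m\lesssim m^*$. Beyond it Eq. (10) holds, with $c=F(\ell)/\kappa(\ell)$ and relative corrections of order $g$. For $d>2$, $g$ vanishes as a power of $\ell$ and $c$ tends to a constant, so the mean field exponents survive.

In $d=2$, Eq. (14) gives $g\simeq1/\ln\ell$. The integral of $g^2$ over $\ln\ell$ converges, so $F$ tends to a limit $F_\infty$, and

$$c\simeq\frac{F_\infty}{2\pi}\ln\ell\simeq C\ln m,\qquad C=\frac{3F_\infty}{8\pi},\tag{20}$$

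since $\ln\ell\simeq\frac34\ln m$. At the cutoff, $\ln m^*\simeq2\ln(1/\Delta)$. This gives Eq. (2) and the first of Eqs. (3).

For $D\gg1$ the coupling is small at every scale, and $F_\infty\simeq c_0/D$. For nearest-neighbour jumps the coupling starts at order one, and $F_\infty$ is a nonuniversal number. It cannot be negative, by Eq. (10). We assume that it does not vanish, which would require a further fine-tuning.

The correlation follows from $\Sigma_1$. The Fourier transform of $\mathrm{Cov}(\sigma_0,m_r)$ is $-\Sigma_1=H(k^2,k)$, which by Eq. (16) grows as $(3F_\infty/2\pi)\ln(1/k)$. Hence $\mathrm{Cov}(\sigma_0,m_r)\simeq3F_\infty/4\pi^2r^2$. Equation (1) turns this into the second of Eqs. (3). Two-point mass correlations, which Ref. [3] suggested might be absent, are thus long-ranged at the transition.

For $d<2$ the coupling reaches the fixed point $g=\epsilon$. There $\kappa(\ell)\sim\ell^{-\epsilon}$, so $\bar\psi\sim\ell^{-d}$ and $c\sim\ell^\omega$, with $\omega=\epsilon-\eta_2\epsilon^2+O(\epsilon^3)$. Combining $\bar\psi^2\sim c\lambda^3$ with $\bar\psi\sim\lambda^{\tau-1}$ gives

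$$\tau=1+\frac{3d}{2d+\omega},\tag{21}$$

whose expansion is Eq. (4). The relation $\bar\psi\sim\Delta\lambda$ at the cutoff gives $m^*\sim\Delta^{-1/(\tau-2)}$. The second moment therefore diverges with the exponent $(3-\tau)/(\tau-2)=1+3\epsilon/2+O(\epsilon^2)$.

Small $\epsilon$ can be realized on an ordinary lattice. If $J_r\sim|r|^{-d-\zeta}$ with $\zeta<2$, the one-loop calculation holds with $|k|^\zeta$ in place of $k^2$. Equations (14) and (21) are unchanged, with $\epsilon=\zeta-d$ and $\omega=\epsilon+O(\epsilon^2)$. Taking $d=1$ gives result (iii). The phase boundary of this chain is still exactly $\sqrt{1+w}-1$, so an exact mean field boundary does not imply mean field exponents.

The size of $\eta_2$ suggests why simulations have looked so close to mean field theory. The one- and two-loop terms in $d\ln c/d\ln\ell=g-\eta_2g^2$ have opposite signs, and the first dominates only for $g\ll0.2$. In $d=2$ this needs lattices far larger than the $30\times30$ used in Ref. [3]. For the same reason Eq. (4) is quantitatively useful only for $\epsilon\lesssim0.1$. The Padé form $\omega=\epsilon/(1+\eta_2\epsilon)$ gives $\tau\approx2.4$ for the nearest-neighbour chain, between the values of Refs. [1] and [3]. That estimate is uncontrolled, and we cannot exclude $\tau=5/2$ in this one case.

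The closest earlier calculation is the renormalization group of Connaughton, Rajesh and Zaboronski for aggregation with injection [7]. There too the logarithm in $d=2$ comes from the flow of the coalescence rate, but the source is an external mass flux, which cannot be renormalized. The same authors applied a constant flux argument to the CMAM, taking $\tau=5/2$ as input, and remarked that an effective field theory might be needed [4]. In the CMAM the source is generated by the system itself, and the field $\sigma$ decides which part of it reaches large scales.

Equation (8) can be read as a cascade. Since $\bar\psi$ contains $-\lambda^3\langle m^3\rangle/6$, the term $-F\lambda^3$ feeds the third moment of the cluster mass at a constant rate. A linear growth of this moment was noted by Rajesh in the mean field theory of the related In-out model [8]. In the CMAM the total mass is fixed, so an equal and opposite amount enters the three-point correlation of the density. In mean field theory the two never meet again, and the constant flux gives $\tau=5/2$. For $d\le2$, large clusters avoid one another, and more of them are needed to carry the same flux. This makes the tail of $P(m)$ heavier. At the next order the three-point correlation returns to cancel part of the flux, which is the origin of $\eta_2$.

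&nbsp;

[1] S. N. Majumdar, S. Krishnamurthy and M. Barma, Phys. Rev. Lett. **81**, 3691 (1998).

[2] P. L. Krapivsky and S. Redner, Phys. Rev. E **54**, 3553 (1996).

[3] R. Rajesh and S. N. Majumdar, Phys. Rev. E **63**, 036114 (2001).

[4] C. Connaughton, R. Rajesh and O. Zaboronski, arXiv:0708.2139 (2007).

[5] G. Fayolle, R. Iasnogorodski and V. Malyshev, *Random Walks in the Quarter-Plane* (Springer, Berlin, 1999). A pole cancellation is also used in the mean field analysis of Ref. [3].

[6] L. Peliti, J. Phys. A **19**, L365 (1986); B. P. Lee, J. Phys. A **27**, 2633 (1994).

[7] C. Connaughton, R. Rajesh and O. Zaboronski, Phys. Rev. Lett. **94**, 194503 (2005); Physica D **222**, 97 (2006).

[8] R. Rajesh, Phys. Rev. E **69**, 036128 (2004).
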